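\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Linear Images of Adjoint Orbits and Tam's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact connected semisimple Lie group. We prove that a complex linear functional maps every $G$-orbit in the complexified Lie algebra onto a set which is star-shaped about the origin. This was conjectured by T.-Y. Tam in 2001. The proof treats all simple types at once, and it applies to real linear maps as well. We also determine, for each orbit of the isotropy representation of an irreducible symmetric space, the largest $d$ such that all its linear images in $\mathbb{R}^d$ are convex. Both results come from a study of the points at which a ball touches the image from outside.
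\end{abstract}

\section{Introduction}

The Toeplitz--Hausdorff theorem says that the numerical range of a complex matrix is convex. Many of its generalizations concern the image of an orbit of a compact group under a linear map. The best known example is the $C$-numerical range $\{\mathrm{tr}(CUAU^*)\mid U\in \mathrm{U}(n)\}$. Westwick \cite{We} proved that it is convex when $C$ is Hermitian, and that it need not be convex in general. Cheung and Tsing \cite{CT96} proved that it is always star-shaped. Each of these two theorems leads to a problem in Lie theory, and we solve both problems here.

The first problem is about star-shapedness. Let $G$ be a compact connected semisimple Lie group with Lie algebra $\mathfrak g$. Tam \cite{Ta01} conjectured that $f(\mathrm{Ad}(G)x)$ is star-shaped about $0$ for every $x\in\mathfrak g^{\mathbb C}$ and every complex linear functional $f$. The conjecture reduces to simple Lie algebras, and type $A_n$ is the theorem of Cheung and Tsing. Djokovi\'c and Tam \cite{DT} proved it for the types $D_n$, $E_6$ and $E_7$, and Cheung and Tam \cite{CT11} for type $B_n$. To our knowledge it has remained open for $C_n$ $(n\geq3)$, $E_8$, $F_4$ and $G_2$.

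We work in a more general setting. Let $G$ act diagonally on $\mathfrak g^r=\mathfrak g\oplus\cdots\oplus\mathfrak g$. For $X\in\mathfrak g^r$ and a real linear map $L:\mathfrak g^r\to\mathbb R^2$, put $W_L(X)=L(G\cdot X)$. We consider two cases.
\begin{description}
\item{{\bf Case 1}.}\quad $r\leq 2$, and $\mathfrak g$ is any compact semisimple Lie algebra.
\item{{\bf Case 2}.}\quad $r$ is arbitrary, and $\mathfrak g$ has no simple ideal of type $F_4$ or $G_2$.
\end{description}

\begin{theorem}\label{main-star}
In Case 1 and in Case 2, the set $W_L(X)$ is star-shaped about $0$ for every $X\in\mathfrak g^r$ and every real linear map $L:\mathfrak g^r\to\mathbb R^2$.
\end{theorem}

As a real $G$-module, $\mathfrak g^{\mathbb C}$ is $\mathfrak g^2$. So Case 1 gives the following.

\begin{corollary}
Tam's conjecture holds for every complex semisimple Lie algebra.
\end{corollary}

The second problem is about convexity. Let $\mathfrak l=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a noncompact real simple Lie algebra, and let $K$ be the connected group of inner automorphisms with Lie algebra $\mathfrak k$. For which $d$ are all linear images of a $K$-orbit of $\mathfrak p$ in $\mathbb R^d$ convex? For real symmetric, complex Hermitian and quaternionic Hermitian matrices of size at least three, Au-Yeung and Tsing \cite{AT} proved convexity for $d=2$, $3$ and $5$ respectively. Tam \cite{Ta02} proved it for adjoint orbits of compact groups and $d=2$. Li and Tam \cite{LT} formulated the problem for real simple Lie algebras and studied the classical ones case by case.

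We give one answer for all algebras and all orbits. A nonzero orbit contains a unique dominant element $X$ of a fixed maximal abelian subspace of $\mathfrak p$. Denote the multiplicities of the restricted roots by $m_\alpha$, with $m_{2\alpha}=0$ if $2\alpha$ is not a root, and put
$$n(X)=\min\{m_\alpha+m_{2\alpha}\mid \alpha\mbox{ is a simple restricted root and }\alpha(X)>0\}.$$
In real rank one the orbit is a round sphere of dimension $n(X)$, and the answer is $d\leq n(X)$. In higher rank exactly one dimension is gained.

\begin{theorem}\label{main-convex}
Let $\mathfrak l$ have real rank at least two, and let $X\neq0$ be dominant. Then $L(K\cdot X)$ is convex for every linear map $L:\mathfrak p\to\mathbb R^d$ if and only if $d\leq n(X)+1$.
\end{theorem}

For example, every linear image in $\mathbb R^3$ of an adjoint orbit of a compact simple Lie group of rank at least two is convex, and every nonzero such orbit has a nonconvex linear image in $\mathbb R^4$.

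Our starting point is a lemma which Xu and Deng \cite[Lemma 6.1 and Corollary 6.2]{XD} proved in order to study Clifford--Wolf homogeneous Finsler metrics. For $\mathfrak g$ simple of rank at least two, it says that a linear surjection from $\mathfrak g$ to a space of dimension at most three is a submersion somewhere on each nonzero orbit. Their idea is to take a normal direction $U$ of the image, to bound the rank of $[U,[X,\cdot\,]]$ by the dimension of the target, and to contradict this bound by counting roots. That operator represents the Hessian of a height function. We make the same comparison for the positive part of the Hessian, at a point where a ball touches the image. This gives our Key Lemma \ref{key}. When the two dimensions being compared are equal, we obtain a map of degree $\pm1$ instead of an immediate contradiction, and both theorems rest on this borderline case. The device of deforming an ellipse or an ellipsoid inside a numerical range is classical; see \cite{AT,CT96}.

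One case beyond Tam's conjecture is not decided by our arguments.

\begin{question}
Does the conclusion of Theorem \ref{main-star} hold for $F_4$ and $G_2$ when $r\geq3$?
\end{question}

Section 2 fixes notation and recalls some facts about restricted roots. In Section 3 we study exterior normals of compact sets. Sections 4 and 5 prove Theorem \ref{main-star} in Case 1 and Case 2 respectively. In Section 6 we deduce Theorem \ref{main-convex}, and a result on commuting tuples, from the Key Lemma. That lemma is proved in Section 7.

\section{Preliminaries}

\subsection{Orbits and their linear images}

A set $W\subset\mathbb R^d$ is \emph{star-shaped about $0$} if $tw\in W$ for all $w\in W$ and $t\in[0,1]$.

Let a compact connected Lie group $H$ act orthogonally on a Euclidean space $\mathbf V$. For $X\in\mathbf V$ and a linear map $L:\mathbf V\to\mathbb R^d$, we write $W_L(X)=L(H\cdot X)$, and we denote the adjoint of $L$ by $L^*$. The pair $(H,\mathbf V)$ will be either $(G,\mathfrak g^r)$ or $(K,\mathfrak p^r)$. In the first situation $\mathfrak g$ carries an invariant inner product, and
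$$\langle C,X\rangle=\sum_{i=1}^r\langle C_i,X_i\rangle.$$
A linear operator on $\mathfrak g$ acts on $\mathfrak g^r$ componentwise.

The orbits in $\mathfrak g^r$ depend only on $\mathfrak g$, so we take $G$ to be the adjoint group. Its fundamental group is finite. It is the direct product of its simple factors, and $W_L(X)$ is the Minkowski sum of the corresponding sets for these factors. A Minkowski sum of sets which are star-shaped about $0$ is again star-shaped about $0$. In the proof of Theorem \ref{main-star} we therefore assume that $\mathfrak g$ is simple.

\subsection{Restricted roots and height functions}

The structure theory in this subsection can be found in \cite{He,Kn}. Let $\mathfrak l=\mathfrak k\oplus\mathfrak p$ and $K$ be as in the introduction. We give $\mathfrak l$ the usual inner product defined by the Killing form and the Cartan involution. Then $\mathrm{ad}\,Z$ is skew-symmetric for $Z\in\mathfrak k$ and symmetric for $Z\in\mathfrak p$.

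Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$. The restricted root system $\Sigma$ is irreducible, and may be nonreduced. Fix a set $\Sigma^+$ of positive roots. An element of $\mathfrak a$ is \emph{dominant} if all positive roots are nonnegative on it. For $\alpha\in\Sigma$, define $H_\alpha\in\mathfrak a$ by $\langle H_\alpha,\cdot\,\rangle=\alpha$. Let $\mathfrak k_\alpha\subset\mathfrak k$ and $\mathfrak p_\alpha\subset\mathfrak p$ be the subspaces on which $(\mathrm{ad}\,Y)^2=\alpha(Y)^2$ for all $Y\in\mathfrak a$. Both have dimension $m_\alpha$.

For $C\in\mathfrak a$, let $K^C$ be the identity component of the stabilizer of $C$. The conjugacy theorem, applied to the centralizer of $C$ in $\mathfrak l$, reads as follows.

\begin{proposition}\label{conjugacy}
Let $C\in\mathfrak a$. Every element of $\mathfrak p$ commuting with $C$ is $K^C$-conjugate to some $Y\in\mathfrak a$ such that $\gamma(Y)\geq0$ for all $\gamma\in\Sigma^+$ with $\gamma(C)=0$. Every $K$-orbit in $\mathfrak p$ contains exactly one dominant element.
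\end{proposition}

For an indivisible root $\alpha$, put
$$n_\alpha=m_\alpha+m_{2\alpha},\qquad \mathfrak q_\alpha=\mathbb RH_\alpha\oplus\mathfrak p_\alpha\oplus\mathfrak p_{2\alpha},$$
and let $S_\alpha\subset\mathfrak q_\alpha$ be the sphere with centre $0$ passing through $H_\alpha$. It has dimension $n_\alpha$. Let $K_\alpha$ be the identity component of the group of elements of $K$ which fix $\ker\alpha$ pointwise. It preserves $\mathfrak q_\alpha$ and acts transitively on $S_\alpha$.

We need three standard properties of height functions; compare \cite{DKV}.

\begin{lemma}\label{height}
Let $C,X\in\mathfrak p$, and let $h$ be the restriction of $\langle C,\cdot\,\rangle$ to $K\cdot X$.
\begin{description}
\item{\rm (1)}\quad $X$ is a critical point of $h$ if and only if $[C,X]=0$.
\item{\rm (2)}\quad If $C,X\in\mathfrak a$ and $Z=\sum_{\gamma\in\Sigma^+}Z_\gamma$ with $Z_\gamma\in\mathfrak k_\gamma$, then
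$$\frac{d^2}{dt^2}\Big|_{t=0}h(\exp(tZ)\cdot X)=-\sum_{\gamma\in\Sigma^+}\gamma(C)\gamma(X)|Z_\gamma|^2.$$
\item{\rm (3)}\quad If $C$ and $X$ are dominant, then $h$ attains its maximum exactly on $K^C\cdot X$.
\end{description}
\end{lemma}

\begin{proof}
For $Z\in\mathfrak k$ we have $\langle C,[Z,X]\rangle=\langle [C,X],Z\rangle$, which gives (1). The derivative in (2) equals
$$\langle C,[Z,[Z,X]]\rangle=-\langle[Z,C],[Z,X]\rangle=-\langle Z,[C,[X,Z]]\rangle,$$
and $\mathrm{ad}\,C\,\mathrm{ad}\,X$ acts on $\mathfrak k_\gamma$ as the scalar $\gamma(C)\gamma(X)$.

For (3), note that $h$ is $K^C$-invariant. A maximum point commutes with $C$ by (1), so it is $K^C$-conjugate to an element $Y$ as in Proposition \ref{conjugacy}. Applying (2) at $Y$, we see that $\gamma(Y)\geq0$ also when $\gamma(C)>0$. Thus $Y$ is dominant, and $Y=X$.
\end{proof}

\section{Exterior normals}

\subsection{A criterion for star-shapedness and convexity}

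Throughout this section, $W$ is a nonempty compact subset of $\mathbb R^d$.

\begin{definition}
A nonzero vector $\nu$ is an exterior normal of $W$ at $z\in W$ if the open ball with centre $z+\nu$ and radius $|\nu|$ does not meet $W$. Equivalently,
\begin{equation}\label{ball}
2\langle\nu,w-z\rangle\leq|w-z|^2\quad\mbox{for all }w\in W.
\end{equation}
\end{definition}

If $p\notin W$ and $z$ is a point of $W$ nearest to $p$, then $p-z$ is an exterior normal at $z$. The next lemma is a special case of the invariance theorem of Bony and Brezis \cite{Bo,Br}. We include the short proof.

\begin{lemma}\label{criterion}
\begin{description}
\item{\rm (1)}\quad If $\langle\nu,z\rangle\geq0$ whenever $\nu$ is an exterior normal of $W$ at $z$, then $W$ is star-shaped about $0$.
\item{\rm (2)}\quad If $\langle\nu,z\rangle=\max_{w\in W}\langle\nu,w\rangle$ whenever $\nu$ is an exterior normal of $W$ at $z$, then $W$ is convex.
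\end{description}
\end{lemma}

\begin{proof}
(1)\quad Fix $w\in W$ and let $\delta(t)$ be the distance from $tw$ to $W$. Suppose that $\delta(t_0)>0$ for some $t_0\in[0,1)$. Since $\delta(1)=0$, there is a smallest $t_1>t_0$ with $\delta(t_1)=\delta(t_0)/2$. Then $\delta(t)>\delta(t_1)$ on $[t_0,t_1)$.

Let $z\in W$ be nearest to $t_1w$, and put $\nu=t_1w-z$. By assumption,
$$\langle\nu,t_1w\rangle=|\nu|^2+\langle\nu,z\rangle>0.$$
So $|tw-z|^2$ has positive derivative at $t_1$. For $t$ slightly less than $t_1$ we get $\delta(t)\leq|tw-z|<\delta(t_1)$, a contradiction.

(2)\quad Apply (1) to the translate $W-w$ for each $w\in W$.
\end{proof}

\subsection{Spheres through a boundary point}

\begin{lemma}\label{curve}
Let $\nu$ be an exterior normal of $W$ at $z$, and let $c(t)$ be a smooth curve in $\mathbb R^d$ which lies in $W$ and has $c(0)=z$. Then
$$\langle\nu,c'(0)\rangle=0\quad\mbox{and}\quad\langle\nu,c''(0)\rangle\leq|c'(0)|^2.$$
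\end{lemma}

\begin{proof}
By (\ref{ball}), the function $|c(t)-z|^2-2\langle\nu,c(t)-z\rangle$ has a minimum at $t=0$. Compute its first two derivatives there.
\end{proof}

If a continuous map $\varphi:S^{d-1}\to\mathbb R^d$ misses a point $p$, its \emph{degree around $p$} is the degree of $(\varphi-p)/|\varphi-p|$.

\begin{lemma}\label{degree}
Let $\nu$ be an exterior normal of $W$ at $z$. Let $\varphi:S^n\to\mathbb R^d$, $n\geq1$, be a smooth map with image in $W$, and let $\varphi(x_0)=z$. Suppose that $\langle\nu,\varphi\rangle$ attains its minimum only at $x_0$, and has positive definite Hessian there. Then $n\leq d-1$. If $n=d-1$, then $\varphi$ has degree $\pm1$ around $p=z+\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{curve}, $d\varphi_{x_0}$ takes values in $\nu^\perp$, and $|d\varphi_{x_0}(v)|^2$ is at least the value of the Hessian on $v$. So $d\varphi_{x_0}$ is injective and $n\leq d-1$.

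Let $n=d-1$, and consider the points $p-s\nu$ with $s>0$. For $s<1$ they lie in the ball which misses $W$. For $s>1$ their inner product with $\nu$ is less than $\langle\nu,z\rangle$, so they are not values of $\varphi$. For $s=1$ we get $z$, whose only preimage is $x_0$. Thus $x_0$ is the only preimage of $-\nu/|\nu|$ under $(\varphi-p)/|\varphi-p|$. The differential of this map at $x_0$ is $d\varphi_{x_0}/|\nu|$, which is an isomorphism onto $\nu^\perp$. Hence the degree is $\pm1$.
\end{proof}

\subsection{Boundary data of an orbit}

Let $H$ act on $\mathbf V$ as in Section 2.1. We call $(L,X,\nu)$ a \emph{boundary datum} if $\nu$ is an exterior normal of $W_L(X)$ at the point $L(X)$. With such a datum we associate
$$C=L^*\nu\in\mathbf V,\qquad h(g)=\langle\nu,L(g\cdot X)\rangle=\langle C,g\cdot X\rangle,\quad g\in H.$$
By Lemma \ref{curve}, the identity $e$ is a critical point of $h$.

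Replacing $L$ by $L\circ g$, or $X$ by $g\cdot X$, does not change $W_L(X)$. Hence each exterior normal of $W_L(X)$ occurs in a boundary datum $(L\circ g,X,\nu)$. Moreover, if $(L,X,\nu)$ is a boundary datum, then so is $(L\circ g,g^{-1}\cdot X,\nu)$, and its associated vector is $g^{-1}\cdot C$.

In the next two lemmas $\mathfrak g$ is simple, $(H,\mathbf V)=(G,\mathfrak g^r)$ and $d=2$.

\begin{lemma}\label{loop}
For a boundary datum, there is no smooth loop $\gamma:S^1\to G$ with $\gamma(x_0)=e$ such that $h\circ\gamma$ attains its minimum only at $x_0$ and has positive second derivative there.
\end{lemma}

\begin{proof}
The map $g\mapsto L(g\cdot X)$ sends $G$ into $\mathbb R^2\setminus\{p\}$, where $p=L(X)+\nu$. Since $\pi_1(G)$ is finite, it sends every loop to a loop of degree $0$ around $p$. Now apply Lemma \ref{degree}.
\end{proof}

\begin{lemma}\label{average}
Fix $r$. Suppose that there is a symmetric operator $T$ on $\mathfrak g$ with positive trace, such that $\langle C,TX\rangle\geq0$ for all boundary data. Then all the sets $W_L(X)$ are star-shaped about $0$.
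\end{lemma}

\begin{proof}
Let $(L,X,\nu)$ be a boundary datum. The hypothesis for $(L\circ g,g^{-1}\cdot X,\nu)$ says that $\langle C,gTg^{-1}X\rangle\geq0$. The average of $gTg^{-1}$ over $G$ is symmetric and commutes with $G$. As $\mathfrak g$ is simple, it is the scalar $\mathrm{tr}\,T/\dim\mathfrak g$. Therefore $\langle\nu,L(X)\rangle=\langle C,X\rangle\geq0$, and Lemma \ref{criterion} (1) applies.
\end{proof}

\section{Star-shapedness of planar images: Case 1}

\subsection{Quadratic functions on the three-sphere}

Let $S^3\subset\mathbb H$ be the group of unit quaternions. We use the same letter for a quadratic form and its polarization. The identity (\ref{multiplier}) below is familiar from the theory of quadratic optimization on spheres; see for example \cite{Ma}.

\begin{lemma}\label{quadratic}
Let $u(q)=c+\ell(q)+B(q)$, where $c\in\mathbb R$, $\ell$ is a real linear form and $B$ is a real quadratic form on $\mathbb H$. Suppose that
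\begin{description}
\item{\rm (a)}\quad $B$ is positive semidefinite on some real plane in $\mathbb H$;
\item{\rm (b)}\quad $1$ is a critical point of $u|_{S^3}$;
\item{\rm (c)}\quad $\ell(1)+2B(1)<0$.
\end{description}
Then there are a circle $\Gamma\subset S^3$ through $1$ and a number $\varepsilon>0$ such that $u(q)\geq u(1)+\varepsilon|q-1|^2$ for all $q\in\Gamma$.
\end{lemma}

\begin{proof}
By (b) there is a real number $\mu$ such that
$$\ell(v)+2B(1,v)=2\mu\langle1,v\rangle\quad\mbox{for all }v\in\mathbb H.$$
Taking $v=1$ and using (c), we get $\mu<0$. If $1+v\in S^3$, then $2\langle1,v\rangle=-|v|^2$, so
\begin{equation}\label{multiplier}
u(1+v)-u(1)=\ell(v)+2B(1,v)+B(v)=B(v)-\mu|v|^2.
\end{equation}
By (a), the form $B(v)-\mu|v|^2$ is positive definite on some plane $P$. This is an open condition on $P$, so we may assume that $P$ is not orthogonal to $1$. Then $\Gamma=(1+P)\cap S^3$ is a circle of positive radius, and (\ref{multiplier}) gives the required inequality.
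\end{proof}

\subsection{Proof of Theorem \ref{main-star} in Case 1}

We may assume that $r=2$. Let $\alpha$ be a long root of $\mathfrak g^{\mathbb C}$, all roots being long in the simply laced case. Let $\mathfrak s\cong\mathfrak{su}(2)$ be the corresponding subalgebra of $\mathfrak g$. Identify $\mathfrak s$ with $\mathrm{Im}\,\mathbb H$, and integrate the inclusion to a homomorphism $\rho:S^3\to G$.

On every root other than $\pm\alpha$, the coroot $\alpha^\vee$ takes one of the values $0,\pm1$. Hence there is an orthogonal decomposition into $S^3$-modules
$$\mathfrak g=\mathfrak c\oplus\mathfrak m\oplus\mathfrak s,$$
where $\mathfrak c$ is trivial and $\mathfrak m^{\mathbb C}$ is a sum of copies of $\mathbb C^2$. In particular, the matrix coefficients of $\mathfrak m$ are restrictions of real linear forms on $\mathbb H$. We shall verify the hypothesis of Lemma \ref{average} for
$$T=\mathrm{pr}_{\mathfrak m}+2\,\mathrm{pr}_{\mathfrak s}.$$

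Let $(L,X,\nu)$ be a boundary datum. Then $h(\rho(q))=c+\ell(q)+B(q)$, where the three terms come from $\mathfrak c$, $\mathfrak m$ and $\mathfrak s$ respectively. Here $\ell$ is linear, and
$$B(q)=\sum_{i=1}^2\langle\mathrm{pr}_{\mathfrak s}C_i,\;q\,(\mathrm{pr}_{\mathfrak s}X_i)\,\bar q\rangle.$$
Evaluating at $q=1$, we find
$$\ell(1)+2B(1)=\langle C,TX\rangle.$$

Now we use the assumption $r=2$. Since $\dim\mathfrak s=3$, there is a unit imaginary quaternion $a$ orthogonal to both $\mathrm{pr}_{\mathfrak s}X_1$ and $\mathrm{pr}_{\mathfrak s}X_2$. Conjugation by $a$ changes the sign of these two vectors. Thus
$$B(qa)=-B(q)\quad\mbox{for all }q\in\mathbb H.$$
So $B$ has as many positive eigenvalues as negative ones. In particular it has at most two negative eigenvalues, and condition (a) of Lemma \ref{quadratic} holds. Condition (b) holds because $e$ is a critical point of $h$.

If $\langle C,TX\rangle<0$, then (c) holds too. The restriction of $\rho$ to the circle $\Gamma$ is then a loop of the kind excluded by Lemma \ref{loop}. Hence $\langle C,TX\rangle\geq0$, and Lemma \ref{average} finishes the proof in Case 1. In particular, Tam's conjecture is proved.

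\section{Star-shapedness of planar images: Case 2}

In this section $r$ is arbitrary, and $(L,X,\nu)$ is a boundary datum for $(G,\mathfrak g^r)$ with $d=2$.

\subsection{The classical types, $E_6$ and $E_7$}

For these types, some simple root has coefficient $1$ in the highest root. The corresponding fundamental coweight gives a nonzero $Z\in\mathfrak g$ such that $\mathrm{ad}\,Z$ has only the eigenvalues $0,\pm\sqrt{-1}$. The circle generated by $Z$ is therefore mapped to an ellipse, as in \cite{CT96,DT}.

The operator $T=-(\mathrm{ad}\,Z)^2$ is a nonzero orthogonal projection, and
$$\exp(t\,\mathrm{ad}\,Z)=\mathrm{id}+\sin t\;\mathrm{ad}\,Z-(1-\cos t)T.$$
Since $e$ is a critical point of $h$, it follows that
$$h(\exp tZ)=h(e)-(1-\cos t)\langle C,TX\rangle.$$
Lemma \ref{loop}, applied to the loop $\exp tZ$ with $t\in\mathbb R/2\pi\mathbb Z$, gives $\langle C,TX\rangle\geq0$. We conclude by Lemma \ref{average}.

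\subsection{The type $E_8$}

Here there is no such element $Z$, and we use the Laplacian $\Delta$ of the bi-invariant metric instead. On the matrix coefficients of the irreducible representation with highest weight $\Lambda$, the operator $-\Delta$ is the scalar $|\Lambda+\delta|^2-|\delta|^2$, where $\delta$ is half the sum of the positive roots. Thus $-\Delta h=\lambda h$, where $\lambda=|\theta+\delta|^2-|\delta|^2$ and $\theta$ is the highest root.

We claim that $\lambda$ is the smallest positive eigenvalue of $-\Delta$. For $E_8$ the weight lattice equals the root lattice, so $0$ is a weight of every irreducible representation. If the representation is nontrivial, then some root vector does not annihilate the zero weight space, so some root is a weight. All roots are conjugate, hence $\theta$ is a weight. It follows that $|\theta+\delta|\leq|\Lambda+\delta|$; see \cite[Sections 13.4 and 21.3]{Hu}. The claim now follows from the Peter--Weyl theorem.

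The next lemma is proved in the same way as Courant's nodal domain theorem.

\begin{lemma}\label{connected}
For every $c<0$, the set $\{h>c\}$ is connected.
\end{lemma}

\begin{proof}
Suppose that $\Omega_1$ and $\Omega_2$ are two of its components. Let $u_j$ be equal to $h-c$ on $\Omega_j$ and to $0$ elsewhere. These are Lipschitz functions, and
$$\int_G|\nabla u_j|^2=\int_G\langle\nabla h,\nabla u_j\rangle=\lambda\int_Ghu_j<\lambda\int_Gu_j^2,$$
because $h<u_j$ on $\Omega_j$. Some nontrivial linear combination of $u_1$ and $u_2$ has mean zero. Its Rayleigh quotient is less than $\lambda$, which contradicts the claim above.
\end{proof}

Suppose now that $c=h(e)$ is negative. Then $\Delta h(e)>0$, so there is $Y\in\mathfrak g$ such that $h(\exp tY)$ has positive second derivative at $t=0$. Its first derivative vanishes there. Hence, for a small $\varepsilon>0$, we have $h(\exp tY)>c$ when $0<|t|\leq\varepsilon$.

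By Lemma \ref{connected}, the arc $\exp tY$, $|t|\leq\varepsilon$, can be closed up to a smooth loop by a path in the open set $\{h>c\}$. This contradicts Lemma \ref{loop}. Therefore $\langle\nu,L(X)\rangle=h(e)\geq0$, and Lemma \ref{criterion} (1) applies. The proof of Theorem \ref{main-star} is complete.

\section{Convexity of linear images}

From now on, $\mathfrak l$ has real rank at least two.

\subsection{A key lemma}

For planar images we used the finiteness of $\pi_1(G)$ to exclude maps of degree $\pm1$. In higher dimensions this role is played by the following lemma, whose proof is given in Section 7.

\begin{lemma}[The Key Lemma]\label{key}
Let $\alpha$ be an indivisible restricted root, and let $L:\mathfrak p\to\mathbb R^d$ be linear, with $d\leq n_\alpha+1$. Then $L(k\cdot H_\alpha)=0$ for some $k\in K$.
\end{lemma}

\subsection{An inequality for boundary data}

\begin{proposition}\label{root-inequality}
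Let $(L,X,\nu)$ be a boundary datum for $(K,\mathfrak p^r)$, with $X\in\mathfrak a^r$ and $L:\mathfrak p^r\to\mathbb R^d$. If $\alpha$ is an indivisible root with $d\leq n_\alpha+1$, then
$$\sum_{i=1}^r\alpha(X_i)\langle C_i,H_\alpha\rangle\geq0.$$
\end{proposition}

\begin{proof}
Write $X_i=X_i'+t_iH_\alpha$, where $X_i'\in\ker\alpha$ and $t_i=\alpha(X_i)/|H_\alpha|^2$. Define a linear map $L':\mathfrak p\to\mathbb R^d$ by $L'(Y)=L(t_1Y,\ldots,t_rY)$. For $k\in K$, put
$$\varphi_k:S_\alpha\to\mathbb R^d,\qquad\varphi_k(Y)=L(k\cdot X')+L'(k\cdot Y).$$
The group $K_\alpha$ fixes $X'$ and is transitive on $S_\alpha$. So every $\varphi_k$ takes values in $W_L(X)$, and in particular misses $p=L(X)+\nu$. Also $\varphi_e(H_\alpha)=L(X)$.

Up to a constant, $\langle\nu,\varphi_e(Y)\rangle$ equals $\langle V,Y\rangle$, where $V$ is the projection of $\sum_it_iC_i$ to $\mathfrak q_\alpha$. By Lemma \ref{curve}, this function on $S_\alpha$ is critical at $H_\alpha$. So $V$ is a multiple of $H_\alpha$.

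Suppose that the asserted inequality fails. Then $V$ is a negative multiple of $H_\alpha$, and $H_\alpha$ is the unique minimum point of the function, with positive definite Hessian. By Lemma \ref{degree} we have $n_\alpha\leq d-1$. Hence $n_\alpha=d-1$, and $\varphi_e$ has degree $\pm1$ around $p$. As $K$ is connected, every $\varphi_k$ has the same degree.

By the Key Lemma, there is $k\in K$ with $L'(k\cdot H_\alpha)=0$. For this $k$, the map $Y\mapsto L'(k\cdot Y)$ has a nonzero kernel on the $d$-dimensional space $\mathfrak q_\alpha$. So the image of $\varphi_k$ lies in an affine hyperplane. Its radial projection from $p$ is then not surjective, and the degree is $0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main-convex}}

Assume first that $d\leq n(X)+1$. By Lemma \ref{criterion} (2), it suffices to show that for every boundary datum $(L,X,\nu)$, the function $\langle C,\cdot\,\rangle$ attains its maximum over $K\cdot X$ at $X$.

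By Lemma \ref{height} (1) we have $[C,X]=0$. Replace $L$ by $L\circ k$ for a suitable $k\in K^X$. By Proposition \ref{conjugacy} we may then assume that $C\in\mathfrak a$, and that $\alpha(C)\geq0$ for each simple root $\alpha$ with $\alpha(X)=0$. If $\alpha$ is a simple root with $\alpha(X)>0$, then $d\leq n_\alpha+1$, and Proposition \ref{root-inequality} with $r=1$ again gives $\alpha(C)\geq0$. So $C$ is dominant, and Lemma \ref{height} (3) shows that $X$ is a maximum point.

For the converse, choose a simple root $\alpha$ with $\alpha(X)>0$ and $n_\alpha=n(X)$. Choose $C\in\ker\alpha$ on which all the other simple roots are positive. The only roots vanishing on $C$ are multiples of $\alpha$, so $K^C=K_\alpha$. Define
$$L:\mathfrak p\to\mathbb R\oplus\mathfrak q_\alpha,\qquad L(Y)=(\langle C,Y\rangle,\;\mathrm{pr}_{\mathfrak q_\alpha}Y).$$
The target has dimension $n(X)+2$. By Lemma \ref{height} (3), the hyperplane on which the first coordinate equals $\langle C,X\rangle$ meets $W_L(X)$ exactly in $L(K_\alpha\cdot X)$. This set is a sphere of radius $\alpha(X)/|H_\alpha|>0$. Therefore $W_L(X)$ is not convex. Adding zero coordinates gives examples for all larger $d$, and Theorem \ref{main-convex} is proved.

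\subsection{Some consequences}

Let $d(\mathfrak l)$ be the largest $d$ such that all linear images in $\mathbb R^d$ of all $K$-orbits in $\mathfrak p$ are convex. Every indivisible root is conjugate to a simple root under the Weyl group. So Theorem \ref{main-convex} gives $d(\mathfrak l)=1+\min n_\alpha$, the minimum being taken over the indivisible roots. The multiplicities listed in \cite[Chapter X, Table VI]{He} now yield the following.

\begin{corollary}
For the noncompact real simple Lie algebras of real rank at least two, $d(\mathfrak l)$ has these values.
\begin{center}
\begin{tabular}{l|c}
$\mathfrak l$ & $d(\mathfrak l)$\\ \hline
$\mathfrak e_{6(-26)}$ & $9$\\
$\mathfrak e_{6(-14)}$ & $7$\\
$\mathfrak{sl}(n,\mathbb H)$;\quad $\mathfrak{sp}(p,q)$ with $p<q$;\quad $\mathfrak{so}^*(4p+2)$ & $5$\\
$\mathfrak{sp}(p,p)$ & $4$\\
complex simple Lie algebras;\quad $\mathfrak{su}(p,q)$ with $p<q$ & $3$\\
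all others & $2$
\end{tabular}
\end{center}
\end{corollary}

Adjoint orbits of a compact simple Lie algebra $\mathfrak g$ correspond to $\mathfrak l=\mathfrak g^{\mathbb C}$ and $\mathfrak p=\sqrt{-1}\,\mathfrak g$, where $n_\alpha=2$ for all $\alpha$. This gives the statement made after Theorem \ref{main-convex}.

Lau, Ng and Tsing \cite{LNT} proved that linear images in $\mathbb R^3$ of the joint unitary orbit of commuting Hermitian matrices of size at least three are star-shaped. Proposition \ref{root-inequality} extends this to all $\mathfrak l$ of real rank at least two.

\begin{corollary}
If $X\in\mathfrak a^r$ and $L:\mathfrak p^r\to\mathbb R^d$ is linear with $d\leq d(\mathfrak l)$, then $L(K\cdot X)$ is star-shaped about $0$.
\end{corollary}

\begin{proof}
The Weyl group acts irreducibly on $\mathfrak a$. Hence there is $c>0$ such that $\sum_\alpha\alpha(Y)H_\alpha=cY$ for all $Y\in\mathfrak a$, where $\alpha$ runs over the indivisible roots. For a boundary datum, summing the inequalities of Proposition \ref{root-inequality} over these roots gives $\langle C,X\rangle\geq0$. Now apply Lemma \ref{criterion} (1).
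\end{proof}

\section{Proof of the Key Lemma}

Suppose that $0\notin W_L(H_\alpha)$, and let $z$ be a point of this set nearest to $0$. Then $\nu=-z$ is an exterior normal at $z$. Replacing $L$ by some $L\circ k$, we may assume that $z=L(H_\alpha)$, so that $(L,H_\alpha,\nu)$ is a boundary datum. By Lemma \ref{height} (1), the vector $C=L^*\nu$ commutes with $H_\alpha$. After a further replacement with $k\in K^{H_\alpha}$, we may assume by Proposition \ref{conjugacy} that $C\in\mathfrak a$. Note that
\begin{equation}\label{negative}
\alpha(C)=\langle\nu,L(H_\alpha)\rangle=-|z|^2<0.
\end{equation}

Let $\mathbf E\subset\mathfrak k$ be the direct sum of the spaces $\mathfrak k_\gamma$ over the roots $\gamma$ with
$$\gamma(H_\alpha)>0>\gamma(C).$$
We estimate its dimension in two ways, following the pattern of \cite[Section 7]{XD}.

\subsection{The upper bound}

Let $Z\in\mathbf E$ be nonzero, and put $c(t)=L(\exp(tZ)\cdot H_\alpha)$. By Lemma \ref{height} (2), we have $\langle\nu,c''(0)\rangle>0$. By Lemma \ref{curve}, the vector $c'(0)=L([Z,H_\alpha])$ is then nonzero and orthogonal to $\nu$. So $Z\mapsto L([Z,H_\alpha])$ is a linear injection of $\mathbf E$ into $\nu^\perp$, and
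\begin{equation}\label{upper}
\dim\mathbf E\leq d-1\leq n_\alpha.
\end{equation}

\subsection{The lower bound}

By (\ref{negative}), the space $\mathbf E$ contains $\mathfrak k_\alpha\oplus\mathfrak k_{2\alpha}$, which has dimension $n_\alpha$. It remains to find one more root.

Since $\Sigma$ is irreducible of rank at least two, there is a root $\beta$ which is not proportional to $\alpha$ and satisfies $\beta(H_\alpha)>0$. Let $s_\alpha$ be the reflection in $\alpha$, and put $\beta'=-s_\alpha\beta$. Then $\beta'$ is a root which is not proportional to $\alpha$, and
$$\beta'(H_\alpha)=\beta(H_\alpha)>0,\qquad\beta+\beta'=\frac{2\beta(H_\alpha)}{|H_\alpha|^2}\,\alpha.$$
By (\ref{negative}), at least one of $\beta(C)$ and $\beta'(C)$ is negative. So $\mathbf E$ also contains $\mathfrak k_\beta$ or $\mathfrak k_{\beta'}$, and $\dim\mathbf E>n_\alpha$. This contradicts (\ref{upper}) and proves Lemma \ref{key}.

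\end{document}
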